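\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lo}{\phi(-\Delta|_D)}
\newcommand{\G}{G_D^{\phi}}
\newcommand{\Gs}{G_D^{\phi^*}}
\newcommand{\Po}{P_D^{\phi}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Wiener tests for the linear and semilinear Dirichlet problem for the subordinate spectral Laplacian}
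\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the nonhomogeneous Dirichlet problem for $\Lo$, and in particular for the spectral fractional Laplacian $(-\Delta|_D)^s$, in an arbitrary bounded domain. Regular boundary points are characterized by a Wiener test which combines the Newtonian capacity with the non-local Green kernel. A second capacitary test is necessary and sufficient for the solvability of the problem with absorption. For the absorption $u^p$ it shows that the critical exponent is $1/(1-s)$ in every domain, and that the critical problem is solvable in some domain if and only if $s>1/2$.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35J61, 35R11, 31B25; Secondary 31B15, 60J45

\medskip\noindent{\bf Keywords and phrases}: Wiener criterion, semilinear equations, spectral fractional Laplacian, harmonic measure, subordinate killed Brownian motion

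\section{Introduction}
Fix a bounded domain $D\subset\R^d$, $d\ge2$, about whose boundary nothing is assumed. The subject of this article is the problem
\begin{equation}\label{e:main}
\begin{array}{rcll}
\Lo u(x)&=&f(x,u(x))&\quad\text{in }D,\\
u/h&=&\zeta&\quad\text{on }\partial D,
\end{array}
\end{equation}
for a complete Bernstein function $\phi$ with weak scaling at infinity, the model being $\phi(\lambda)=\lambda^s$, $0<s<1$. Positive harmonic functions of $\Lo$ are unbounded, so the boundary datum is prescribed relative to a reference harmonic function $h$, the Poisson potential of the constant $1$.

This problem was formulated and solved in $C^{1,1}$ domains by Abatangelo and Dupaigne \cite{AD} for $\phi(\lambda)=\lambda^s$, and by Bio\v{c}i\'c \cite{Bio} for general $\phi$. There $h\asymp\delta_D^{-2}/\phi(\delta_D^{-2})$, continuous data are attained at every boundary point, and in the model case the nonlinearity $-u^p$ is admissible for $p<1/(1-s)$. Later developments, such as \cite{AGV,BW1,BW2}, remain in domains of at least this smoothness, because they rest on two-sided estimates of the Green function. Less is known for rough boundaries. The correspondence between classical and non-local harmonic functions is due to \cite{GPRSSV,SV}. Hara \cite{Hara} treats the linear problem with zero boundary values under a capacity density condition. Bogdan and Hansen \cite{BH} give abstract solvability criteria, phrased through potentials, for equations with absorption. For the fractional Laplacian with exterior data, which is a different operator, the Wiener criterion can be found in \cite{Bj,KLL}. We know of no counterpart for the singular boundary condition in \eqref{e:main}.

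Our aim is to decide, from the geometry of $D$, where the datum in \eqref{e:main} is attained and when a solution exists. Both answers involve the classical capacity density
\begin{equation}\label{e:gamma}
\gamma(x,r)=r^{2-d}\capa\big(\overline B(x,r)\setminus D,\,B(x,2r)\big)
\end{equation}
and its weighted version $\beta(x,r)\asymp\gamma(x,r)/(r^2\phi(r^{-2}))$, defined in \eqref{e:beta}.

The first main result, Theorem \ref{t:wiener}, is an analogue of Wiener's theorem \cite{Wie}. A point $z\in\partial D$ is regular for the linear problem if and only if
\begin{equation}\label{e:introW}
\int_0^1\frac{\capa\big(\overline B(z,r)\setminus D,\,B(z,2r)\big)}{r^d\,\phi(r^{-2})}\,\frac{dr}r=\infty .
\end{equation}
The capacity here belongs to the Laplacian and the weight to the non-local operator. As a result, there are more regular points than in the classical theory. For instance, the tip of Lebesgue's spine is regular for $(-\Delta|_D)^s$ exactly when $s\le1/2$. In Theorem \ref{t:general} we solve \eqref{e:main} for signed, non-monotone $f$ under a growth condition that does not depend on $D$, and show that the datum is attained wherever \eqref{e:introW} holds.

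The second main result is Theorem \ref{t:test}. It covers $f(x,u)=-g(u)$ for every convex doubling $g\ge0$ with $g(0)=0$, and every $\zeta\ge0$ integrable with respect to the harmonic measure $\omega$. A weak solution exists if and only if
\begin{equation}\label{e:introN}
\int_0^1\frac{g(\beta(z,r))}{\beta(z,r)}\,\frac{dr}{r\,\phi(r^{-2})}<\infty\qquad\text{for $\omega$-a.e. $z$ with $\zeta(z)>0$.}
\end{equation}
Corollary \ref{c:power} spells this out for $(-\Delta|_D)^su+u^p=0$. For $p<1/(1-s)$ the problem is solvable in every domain. For $p>1/(1-s)$ no domain admits a non-zero datum. At $p=1/(1-s)$ the same non-existence holds if $s\le1/2$, whereas for $s>1/2$ there are domains in which every datum is admissible. Throughout, the data are functions; we do not consider measures singular with respect to $\omega$.

Kernel estimates are not available in this generality. We replace them by a formula for the Poisson potential in terms of the exit time and exit position of Brownian motion. The sufficiency of \eqref{e:introN} then follows from a summation modelled on Wolff's inequality \cite{HW}. For the necessity we localize the equation by a stopping time. Since $\omega$ need not be doubling, we also pass to doubling balls, a device familiar from non-homogeneous harmonic analysis \cite{Tol}.

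The remaining material is arranged as follows. Section \ref{s:prelim} sets up the potentials. Section \ref{s:boundary} contains a two-sided capacitary estimate of $h$ and a bound for Green potentials. The linear problem is the topic of Section \ref{s:linear} and the semilinear one of Section \ref{s:semi}. The domain for the critical case is built in the Appendix.

\paragraph{Notation.} $B(x,r)$ is an open ball, $\overline B(x,r)$ its closure, and $\delta_D(x)=\dist(x,\partial D)$. All functions are Borel, and ``a.e.'' refers to the Lebesgue measure unless another measure is named. The space $C(D)$ carries the topology of locally uniform convergence. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants depending on $d$, $\phi$, $\diam D$ and on any further parameters indicated.

\section{Preliminaries}\label{s:prelim}
Let $W$ be the Brownian motion with generator $\Delta$. For an open set $U$ put $\tau_U=\inf\{t>0:W_t\notin U\}$, and write $P_t^U$, $p_U$ and $G_U$ for the killed semigroup, its density and its Green operator. We abbreviate $\tau=\tau_D$. Fix $x_0\in D$ and set
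\[
\omega(A)=\p_{x_0}(W_\tau\in A),\qquad \eta(A)=\ex_{x_0}\int_0^\tau\1_A(W_t)\,dt .
\]
These are finite measures carried by $\partial D$ and $D$, respectively. They take over the roles of the surface measure and of $\delta_D(x)dx$. For $\zeta\in L^1(\omega)$ the function $H_D\zeta(x)=\ex_x\zeta(W_\tau)$ is classically harmonic. The Markov property gives, for non-negative $\psi,\xi,F$,
\begin{gather}
\int_D\ex_x[\psi(\tau)\xi(W_\tau)]\,\eta(dx)=\ex_{x_0}\Big[\xi(W_\tau)\int_0^\tau\psi(t)dt\Big]\le\int_0^\infty\psi(t)dt\int\xi\,d\omega,\label{e:I1}\\
\int_DP^D_tF\,d\eta\le\int_DF\,d\eta.\label{e:I2}
\end{gather}

\subsection{Assumptions}
We keep the hypothesis of \cite{Bio} on $\phi$.

\medskip\noindent\textbf{(WSC)} $\phi$ is a complete Bernstein function with $\phi(0+)=0$, and for some $a_1,a_2>0$ and $\delta_1,\delta_2\in(0,1)$,
\[a_1\lambda^{\delta_1}\le\phi(\lambda t)/\phi(t)\le a_2\lambda^{\delta_2},\qquad\lambda,t\ge1 .\]

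Let $\phi^*(\lambda)=\lambda/\phi(\lambda)$. The functions $1/\phi$ and $1/\phi^*$ are Laplace transforms of completely monotone functions $\uu$ and $\vv$, the potential densities; see \cite{SSV}. Hence, for $T>0$,
\begin{equation}\label{e:sonine}
\int_0^T\vv(t)\uu(T-t)\,dt=1,\qquad\text{and so}\qquad\int_0^T\vv(t)\,dt\le\frac1{\uu(T)} .
\end{equation}
On bounded intervals $\uu(t)\asymp1/(t\phi(1/t))$, see \cite[Section 2.1]{Bio}. We put $\uu(0)=\infty$ and $\Phi(r)=r^2\uu(r^2)\asymp1/\phi(r^{-2})$. For $t\le T$ and $r\le R$ in a bounded interval, (WSC) gives
\begin{equation}\label{e:scal}
\Big(\frac Tt\Big)^{1-\delta_2}\lesssim\frac{\uu(t)}{\uu(T)}\lesssim\Big(\frac Tt\Big)^{1-\delta_1},\qquad\int_0^T\uu(t)dt\lesssim T\uu(T),\qquad\frac{\Phi(r)}{\Phi(R)}\lesssim\Big(\frac rR\Big)^{2\delta_1}.
\end{equation}
Considering $T\le2a$ and $T>2a$ separately, we also get
\begin{equation}\label{e:ua}
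\uu_a(T):=\frac1a\int_{(T-a)^+}^T\uu(t)\,dt\lesssim1+\uu(T),\qquad T>0,\ 0<a\le1 .
\end{equation}

\subsection{Green and Poisson potentials}
The Green operators of $\Lo$ and $\phi^*(-\Delta|_D)$ are
\[
\G F(x)=\ex_x\int_0^\tau\uu(t)F(W_t)\,dt,\qquad\Gs F(x)=\ex_x\int_0^\tau\vv(t)F(W_t)\,dt .
\]
They have symmetric kernels, and $\G\Gs=\Gs\G=G_D$ by \eqref{e:sonine}. The spectral theorem shows that $\Lo\psi=\Gs(-\Delta\psi)$ for $\psi\in C_c^\infty(D)$. So whenever $\Gs|u|\in L^1_{loc}(D)$, the distribution $\psi\mapsto\int u\,\Lo\psi\,dx$ is defined and equals $-\Delta\Gs u$. We denote it by $\Lo u$.

\begin{defn}
The Poisson potential of $\zeta\in L^1(\omega)$ and the reference function are
\begin{equation}\label{e:poisson}
\Po\zeta(x)=\ex_x[\zeta(W_\tau)\uu(\tau)],\qquad h(x)=\Po1(x)=\ex_x\uu(\tau).
\end{equation}
\end{defn}

If $D$ is $C^{1,1}$, the joint density of $(\tau,W_\tau)$ is the inner normal derivative of $p_D$. The formula for the Poisson kernel in \cite[Section 2.5]{Bio} then shows that \eqref{e:poisson} agrees with the definitions of \cite{AD,Bio}. Part (i) of the next lemma identifies $\Po\zeta$ as the partner of $H_D\zeta$ in the correspondence of \cite{GPRSSV,SV}.

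\begin{lem}\label{l:reg}
(i) For $\zeta\in L^1(\omega)$ we have $\Po\zeta\in C(D)$ and $\Gs\Po\zeta=H_D\zeta$. In particular $\Lo\Po\zeta=0$ and $\Gs h=1$.

(ii) If $0\le k\in L^1(\eta)$ is locally bounded, then $\{\G F:|F|\le k\}$ is a relatively compact subset of $C(D)$.
\end{lem}
\begin{proof}
Let $U$ be a ball with $\overline U\subset D$. Suppose that $w\ge0$ solves the heat equation in $\R\times U$ and $\int_\R w(t,x)dt\le M$ in $U$. For compact $K\subset U$, interior estimates bound $w+|\nabla w|$ on $[n,n+1]\times K$ by $c\int_{n-1}^{n+2}\int_Uw$. Since $\int_n^{n+1}\uu\le\int_0^1\uu$, summation over $n\ge0$ shows that $\int_0^\infty\uu(t)w(t,\cdot)dt$ and its gradient are at most $c'M$ on $K$.

(i) For bounded $\zeta\ge0$ apply this to $w=\partial_t\ex_x[\zeta(W_\tau);\tau\le t]$, whose time integral is $H_D\zeta$. The bounds pass to all $\zeta\in L^1(\omega)$ by monotone convergence and linearity. By the Markov property, $\Gs\Po\zeta(x)=\ex_x[\zeta(W_\tau)\int_0^\tau\vv(t)\uu(\tau-t)dt]=H_D\zeta(x)$.

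(ii) By Harnack's inequality $G_Dk$ is locally bounded. If $0\le F\le k$ is bounded and vanishes on $U$, the first paragraph applies to $w=\1_{\{t>0\}}P_t^DF$. Thus the functions $\G(F\1_{D\setminus U})$, $|F|\le k$, are locally uniformly bounded and Lipschitz in $U$. The functions $P_t^D(F\1_U)$ are bounded by $c_1e^{-c_2t}$ and are equicontinuous for each $t>0$. By dominated convergence the functions $\G(F\1_U)$ are bounded and equicontinuous as well.
\end{proof}

We shall use the classical domination principle in place of Kato's inequality. We include the short proof.

\begin{lem}\label{l:dom}
Let $0\le\zeta\in L^1(\omega)$ and $\G|F|<\infty$ a.e. If $\G F\le\Po\zeta$ a.e. on $\{F>0\}$, then $\G F\le\Po\zeta$ a.e. in $D$.
\end{lem}
\begin{proof}
For $\alpha>0$ let $N=\alpha(\alpha+\Lo)^{-1}$. This is a sub-Markov integral operator with $\sum_{n\ge1}N^n=\alpha\G$. The function $F_a(x)=a^{-1}\ex_x[\zeta(W_\tau);\tau\le a]$ satisfies $\G F_a(x)=\ex_x[\zeta(W_\tau)\uu_a(\tau)]$, which tends to $\Po\zeta(x)$ as $a\to0$ by \eqref{e:ua}. Fatou's lemma therefore gives $N\Po\zeta\le\Po\zeta$.

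Replacing $F$ by $F\wedge M$ and letting $M\to\infty$ at the end, we may assume $F\le M$. Put $w=F/\alpha+\G F$ and $v=\Po\zeta+M/\alpha$. Then $Nw=\G F$ and $Nv\le v$. We have $w\le v$ on $\{F>0\}$ and $w\le Nw$ elsewhere. Hence $(w-v)^+\le N(w-v)^+$ a.e., and iteration gives $(w-v)^+\le\alpha^{-1}\sum_{j\ge n}N^j|F|\to0$. Now let $\alpha\to\infty$.
\end{proof}

\subsection{Capacity}
The following classical facts can be found in \cite{PS,HKM}. For a compact subset $K$ of a ball $U$, $\capa(K,U)$ is the infimum of $\int|\nabla\psi|^2$ over $\psi\in C_c^\infty(U)$ with $\psi\ge1$ on $K$. If $T_K=\inf\{t>0:W_t\in K\}$, then
\begin{equation}\label{e:equil}
e(y):=\p_y(T_K<\tau_U)=G_U\mu(y)
\end{equation}
for a measure $\mu$ on $K$ of mass $\capa(K,U)$. The function $e$ is lower semicontinuous, harmonic in $U\setminus K$, and equal to $1$ on $K$ outside a polar set. Polar sets, among them points, are a.s. not hit at positive times.

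A point $z\in\partial D$ is regular for the Laplacian if and only if $\int_0^1\gamma(z,r)\,dr/r=\infty$. In that case $\p_x(\tau_{B(z,r)}<\tau)\to0$ as $x\to z$, for each $r>0$. Otherwise $\p_z(\tau>0)=1$. The irregular points form a polar set.

With $\gamma\lesssim1$ as in \eqref{e:gamma}, define
\begin{equation}\label{e:beta}
\beta(x,r)=\gamma(x,r)\uu(r^2),\qquad b_j(x)=\beta(x,2^{-j}),\qquad\WW(x)=\int_0^1\beta(x,r)\frac{dr}r .
\end{equation}
Capacities relative to comparable balls are comparable. Together with \eqref{e:scal} this gives
\begin{equation}\label{e:mono}
\gamma(x,r)\le C_N\gamma(x',r'),\quad\beta(x,r)\le C_N\beta(x',r')\quad\text{if }B(x,r)\subset B(x',r'),\ r'\le Nr\wedge1 .
\end{equation}
In particular $1+\WW\asymp1+\sum_{j\ge0}b_j$.

\section{Boundary behaviour of potential integrals}\label{s:boundary}
We sort Brownian paths according to their parabolic size
\[\varrho=\sqrt\tau\vee\sup_{t\le\tau}|W_t-W_0| .\]
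The first two estimates below are of a well-known type.

\begin{lem}\label{l:hit}
Let $x\in\overline D$, $0<r\le1$ and $U=B(x,2r)$.

(i) $\p_y(\tau\le r^2,\,\tau<\tau_U)\gtrsim\gamma(x,r)$ for $y\in B(x,r)$, and $\gamma(x,r)\,\eta(B(x,r))\lesssim r^2\omega(U)$.

(ii) If $x_0\notin U$, then $r^2\omega(B(x,r))\lesssim\gamma(x,r)\,\eta(U)$.

(iii) $\ex_x[\uu(\tau);\varrho>r]\lesssim\uu(r^2)$ and $\ex_x[\uu(\tau);r/2<\varrho\le r]\lesssim\beta(x,r)$.
\end{lem}
\begin{proof}
Let $e$ and $\mu$ be as in \eqref{e:equil} for $K=\overline B(x,r)\setminus D$, with $e=0$ outside $U$.

(i) By the Markov property at time $r^2$,
\[
\p_y(T_K\le r^2,\,T_K<\tau_U)\ge e(y)-P^U_{r^2}e(y)=\int_0^{r^2}\!\!\int_Kp_U(t,y,y')\,\mu(dy')\,dt\gtrsim r^{2-d}\mu(K).
\]
Since $\tau\le T_K$, the first claim follows. For the second, integrate it over $B(x,r)$ with respect to $\eta$ and use \eqref{e:I1} with $\psi=\1_{(0,r^2]}$ and $\xi=\1_U$.

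(ii) Let $\chi$ be a standard cut-off function equal to $1$ on $B(x,4r/3)$ and supported in $B(x,5r/3)$. Between these two balls \eqref{e:equil} gives $e+r|\nabla e|\lesssim\gamma(x,r)$. Thus $v=\chi e$ is smooth in $D$, satisfies $|\Delta v|\lesssim r^{-2}\gamma(x,r)\1_U$ there, and $v(x_0)=0$. Apply Dynkin's formula on an exhaustion of $D$. By Fatou's lemma and the lower semicontinuity of $v$, we get $\ex_{x_0}v(W_\tau)\lesssim r^{-2}\gamma(x,r)\eta(U)$. It remains to note that $v=1$ $\omega$-a.e. on $K$.

(iii) Put $\sigma_\vartheta=\tau_{B(x,\vartheta)}$ and $S_\vartheta=\vartheta^2\wedge\sigma_\vartheta$ for $0<\vartheta\le1$. Scaling and \eqref{e:scal} give
\[\ex_x\uu(\sigma_\vartheta)\lesssim\uu(\vartheta^2)\,\ex_x[1+1/\sigma_1]\lesssim\uu(\vartheta^2).\]
On $\{\varrho>\vartheta\}$ we have $\tau>S_\vartheta$, which proves the first bound.

Now let $r/4<\vartheta<r/2$. On $\{r/2<\varrho\le r\}$ the path hits $K$ after $S_\vartheta$ and before leaving $U$. Hence the second expectation is at most
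\[
\ex_x[\uu(S_\vartheta)e(W_{S_\vartheta})]\le\uu(\vartheta^2)\,\ex_xe(W_{\vartheta^2})+\ex_x\uu(\sigma_\vartheta)\,\ex_xe(W_{\sigma_\vartheta}),
\]
because $W_{\sigma_\vartheta}$ is uniform on the sphere and independent of $\sigma_\vartheta$. Averaging over $\vartheta$ bounds this by a constant times $\uu(r^2)r^{-d}\int e\,dy$. Finally, $\int e\,dy=\int G_U1\,d\mu\lesssim r^d\gamma(x,r)$.
\end{proof}

We use \eqref{e:poisson} to define $h$ on $\partial D$ as well, with values in $(0,\infty]$.

\begin{thm}\label{t:h}
We have $h(x)\asymp1+\WW(x)$ for all $x\in\overline D$.
\end{thm}
\begin{proof}
If $x$ is a regular boundary point for the Laplacian, both sides are infinite. Otherwise $\varrho>0$ a.s., and Lemma \ref{l:hit}(iii) gives $h\lesssim1+\sum_jb_j$.

Conversely, $\p_x(\varrho\le2^{1-j})\gtrsim\gamma(x,2^{-j})$ by Lemma \ref{l:hit}(i). The numbers $\uu(4^{-j})$ grow geometrically by \eqref{e:scal}, so
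\[
\sum_{j\ge0}b_j(x)\lesssim\ex_x\sum_{j\ge0}\uu(4^{-j})\1_{\{\varrho\le2^{1-j}\}}\lesssim\ex_x\uu(\varrho^2)\le h(x).
\]
Also $\ex_x\tau\le(\diam D)^2$, so Markov's inequality gives $h\ge\frac12\uu(2(\diam D)^2)$.
\end{proof}

In a $C^{1,1}$ domain this reduces to $h\asymp\delta_D^{-2}/\phi(\delta_D^{-2})$, which is \cite[Lemma 3.1]{Bio}. We turn to Green potentials.

\begin{thm}\label{t:green}
Let $\Lambda:[0,\infty)\to[0,\infty)$ be non-decreasing and
\begin{equation}\label{e:int}
\int_0^1\Lambda(\uu(t))\,dt<\infty .
\end{equation}
Let $M,\varepsilon>0$. Then $\Lambda(Mh)\in L^1(\eta)$, and for some $C=C(\phi,\Lambda,M,\varepsilon,\diam D)$,
\[\G\big(\Lambda(Mh)\big)\le\varepsilon h+C\quad\text{in }D.\]
\end{thm}
\begin{proof}
We first construct a convex majorant. Choose $n_0$ with $2^{n_0}\ge\uu(1)$ and define $t_n$ by $\uu(t_n)=2^n$, $n\ge n_0$. By \eqref{e:scal}, $t_{n+1}\asymp t_n$, and $t_{n+N}\le t_n/2$ for some fixed $N$. Therefore
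\[\sum_n\Lambda(2^n)t_n\le2\sum_n\int_{t_{n+N}}^{t_n}\Lambda(\uu(t))dt<\infty,\]
and shifting the index gives $\sum_n\Lambda(2^{n+2}M)t_n<\infty$. The function
\[
\widetilde\Lambda(t)=\Lambda(2^{n_0+1}M)+\sum_{n\ge n_0}\Lambda(2^{n+2}M)\,(2^{-n}t-1)^+
\]
is convex, non-decreasing and at least $\Lambda(Mt)$. Since $2^{-n}\int_0^{t_n}\uu\lesssim t_n$, the non-increasing function $\psi=\widetilde\Lambda\circ\uu$ is integrable near $0$.

Jensen's inequality gives $\Lambda(Mh(y))\le\ex_y\psi(\tau)$. So $\Lambda(Mh)\in L^1(\eta)$ by the equality in \eqref{e:I1}, and
\[
\G\big(\Lambda(Mh)\big)(x)\le\ex_x\int_0^\tau\uu(t)\psi(\tau-t)\,dt\le\ex_x\Big[\frac1\tau\int_0^\tau\uu\int_0^\tau\psi\Big].
\]
The last step is Chebyshev's inequality for oppositely monotone functions. Let $0<a\le1$. On $\{\tau\le a\}$ the expression in brackets is $\lesssim\uu(\tau)\int_0^a\psi$. On $\{\tau>a\}$ it is at most $\tau a^{-2}\int_0^a\uu\int_0^a\psi$. A small $a$ gives the claim.
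\end{proof}

\section{Linear Dirichlet problem}\label{s:linear}
\begin{defn}
A point $z\in\partial D$ is $\phi$-regular if $\Po\zeta(x)/h(x)\to\zeta(z)$ as $D\ni x\to z$, for every $\zeta\in C(\partial D)$.
\end{defn}

\begin{thm}[Wiener criterion]\label{t:wiener}
For $z\in\partial D$ the following are equivalent:

(a) $z$ is $\phi$-regular;

(b) $\WW(z)=\infty$, that is, \eqref{e:introW} holds;

(c) $h(x)\to\infty$ as $D\ni x\to z$.
\end{thm}
\begin{proof}
(b)$\Rightarrow$(c). If $|x-z|\le2^{-n}$, then $b_j(z)\lesssim b_{j-1}(x)$ for $1\le j\le n$ by \eqref{e:mono}. Hence $h(x)\gtrsim\sum_{j=1}^nb_j(z)$ by Theorem \ref{t:h}.

(c)$\Rightarrow$(a). Let $\zeta$ be bounded and $|x-z|\le r\le1$. Split the expectation in \eqref{e:poisson} according to whether $\varrho\le r$. Lemma \ref{l:hit}(iii) yields
\begin{equation}\label{e:modulus}
\Big|\frac{\Po\zeta(x)}{h(x)}-\zeta(z)\Big|\le\sup_{y\in\partial D,\,|y-z|\le2r}|\zeta(y)-\zeta(z)|+c\,\|\zeta\|_\infty\frac{\uu(r^2)}{h(x)} .
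\end{equation}
Let $x\to z$ and then $r\to0$.

(a)$\Rightarrow$(b). Suppose $\WW(z)<\infty$. Then $h(z)<\infty$ by Theorem \ref{t:h}, so $\tau>0$ and $W_\tau\ne z$ hold $\p_z$-a.s. Put $\zeta_0(y)=|y-z|$. We can choose $\kappa>0$ such that $\zeta=\zeta_0-\kappa$ satisfies $\ex_z[\zeta(W_\tau)\uu(\tau)]>0$. Let $r>0$ and $S=\tau\wedge\tau_{B(z,r)}$. By the Markov property,
\[
\frac1a\int_0^a\ex_z[\Po\zeta(W_t);t<S]\,dt=\ex_z\Big[\zeta(W_\tau)\,\frac1a\int_0^{a\wedge S}\uu(\tau-t)\,dt\Big].
\]
By \eqref{e:ua} and dominated convergence, the right side tends to $\ex_z[\zeta(W_\tau)\uu(\tau)]>0$ as $a\to0$. So $\Po\zeta$ is positive somewhere in $D\cap B(z,r)$. Since $r$ is arbitrary,
\begin{equation}\label{e:fail}
\limsup_{D\ni x\to z}\frac{\Po\zeta_0(x)}{h(x)}\ge\kappa>0=\zeta_0(z).
\end{equation}
Thus $z$ is not $\phi$-regular.
\end{proof}

Every point regular for the Laplacian is therefore $\phi$-regular, and the remaining points form a polar set. The next result shows that the pointwise boundary condition determines the solution.

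\begin{prop}\label{p:unique}
Let $\zeta\in C(\partial D)$ and $u\in C(D)$. Assume that $u/h$ is bounded and tends to $\zeta$ at every boundary point outside a polar set. Assume also that $\Lo u=F$, where $F$ is locally bounded, and either $F$ has constant sign or $G_D|F|$ is bounded. Then $u=\G F+\Po\zeta$.
\end{prop}
\begin{proof}
The function $v=\Gs u$ is bounded and $-\Delta v=F$. If $F$ has constant sign, the Riesz decomposition shows that $G_D|F|$ is bounded. So in both cases $v=w+G_DF$ a.e., where $w$ is bounded and classically harmonic and $G_DF$ is continuous.

Let $z$ be a point regular for the Laplacian at which $u/h\to\zeta(z)$. Given $\varepsilon>0$, there is a ball $B$ centred at $z$ such that $|u-\zeta(z)h|\le\varepsilon h+ch\1_{B^c}$. By \eqref{e:sonine},
\[
|v(x)-\zeta(z)|\le\varepsilon+c\,\ex_x\int_0^\tau\vv(t)\uu(\tau-t)\1_{B^c}(W_t)\,dt\le\varepsilon+c\,\p_x(\tau_B<\tau).
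\]
Hence $w+G_DF$ tends to $\zeta$ outside a polar set. If $\tau_n$ are the exit times from an exhaustion of $D$, then
\[w(x)=\ex_x(w+G_DF)(W_{\tau_n})-\ex_x\int_{\tau_n}^\tau F(W_t)dt\longrightarrow H_D\zeta(x).\]
So the continuous function $u_0=u-\G F-\Po\zeta$ has $\Gs u_0=0$ a.e., with $\Gs|u_0|$ bounded. Applying $\G$ gives $G_Du_0=0$, and thus $u_0=0$.
\end{proof}

\begin{cor}
The equation $\Lo u=0$ has, for every $\zeta\in C(\partial D)$, a solution with $u/h\in C(\overline D)$ and $u/h=\zeta$ on $\partial D$ if and only if \eqref{e:introW} holds at every $z\in\partial D$. The solution is unique and equals $\Po\zeta$.
\end{cor}

\begin{rem}
For $\phi(\lambda)=\lambda^s$ the test reads $\int_0^1\gamma(z,r)r^{2s-3}dr=\infty$. In $\R^3$ remove from the unit ball the spine $\{x_3\ge0,\ |(x_1,x_2)|\le\exp(-x_3^{-a})\}$, $a>0$. A cylinder of length $r$ and radius $\epsilon\ll r$ has capacity comparable to $r/\log(r/\epsilon)$. Comparison with inscribed and circumscribed cylinders shows that $\gamma(0,r)$ is of order $r^a$. The tip is thus never regular for the Laplacian, while it is regular for $(-\Delta|_D)^s$ if and only if $a\le2-2s$. Lebesgue's example is $a=1$.
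\end{rem}

\section{Semilinear Dirichlet problem}\label{s:semi}
From now on $f:D\times\R\to\R$ is continuous in the second variable, and $f_u(x)=f(x,u(x))$.

\begin{defn}
Let $\zeta\in L^1(\omega)$. A function $u$ is a weak solution of \eqref{e:main} if $\G|f_u|<\infty$ and $u=\G f_u+\Po\zeta$ a.e. in $D$.
\end{defn}

In $C^{1,1}$ domains this is the notion used in \cite[Section 5]{Bio}. Under the hypotheses of Proposition \ref{p:unique}, solutions which attain the datum pointwise are weak solutions.

\begin{lem}\label{l:basic}
Let $\zeta\in L^1(\omega)$.

(i) If $|f(x,t)|\le k(x)$ for a locally bounded $k\in L^1(\eta)$, there is a continuous weak solution.

(ii) If $tf(x,t)\le0$, every weak solution satisfies $-\Po\zeta^-\le u\le\Po\zeta^+$ a.e.

(iii) If $f$ is non-increasing in $t$, then weak solutions with data $\zeta_1\le\zeta_2$ satisfy $u_1\le u_2$ a.e. In particular the solution is unique.
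\end{lem}
\begin{proof}
(i) By Lemma \ref{l:reg} and dominated convergence, $u\mapsto\G f_u+\Po\zeta$ maps $C(D)$ continuously into a compact convex subset. Apply the Schauder--Tychonoff theorem.

(ii) On $\{f_u>0\}$ we have $u\le0$, so $\G f_u=u-\Po\zeta\le\Po\zeta^-$ there. By Lemma \ref{l:dom} this holds a.e., that is, $u\le\Po\zeta^+$. The other bound is symmetric.

(iii) Let $F=f_{u_1}-f_{u_2}$. On $\{F>0\}$ we have $u_1<u_2$, which means $\G F<\Po(\zeta_2-\zeta_1)$. Use Lemma \ref{l:dom} again.
\end{proof}

\subsection{Solvability in all domains}
\begin{thm}\label{t:general}
Assume $|f(x,t)|\le m\Lambda(|t|)$, where $m>0$ and $\Lambda$ is non-decreasing and satisfies \eqref{e:int}. Let $\zeta$ be bounded and $M=\|\zeta\|_\infty+1$. Suppose that

(a) $tf(x,t)\le0$ for all $x,t$, \quad or \quad (b) $m\le m_0$, for a suitable $m_0(\phi,\Lambda,M,\diam D)>0$.

\noindent Then \eqref{e:main} has a continuous weak solution with $|u|\le Mh$. It satisfies $u/h\to\zeta(z)$ at every continuity point $z$ of $\zeta$ at which \eqref{e:introW} holds.
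\end{thm}
\begin{proof}
Truncate the second argument of $f(x,\cdot)$ to $[-Mh(x),Mh(x)]$. By Theorem \ref{t:green}, Lemma \ref{l:basic}(i) applies with $k=m\Lambda(Mh)$. It gives a solution $u$ of the truncated problem, and for every $\varepsilon>0$,
\begin{equation}\label{e:close}
|u-\Po\zeta|\le m(\varepsilon h+C_\varepsilon).
\end{equation}
In case (a), $|u|\le Mh$ by Lemma \ref{l:basic}(ii). In case (b) the same bound follows from \eqref{e:close}, because $h\ge\frac12\uu(2(\diam D)^2)$. So the truncation is inactive. The last claim follows from \eqref{e:close}, \eqref{e:modulus} and Theorem \ref{t:wiener}(c).
\end{proof}

\begin{cor}
Let $f(x,t)=-|t|^{p-1}t$ with $p>1$ and $\int_0^1\uu(t)^pdt<\infty$, and let $z\in\partial D$. The solution satisfies $u/h\to\zeta(z)$ at $z$ for every $\zeta\in C(\partial D)$ if and only if \eqref{e:introW} holds.
\end{cor}
\begin{proof}
Only the necessity remains. If $\WW(z)<\infty$, take the datum $\varepsilon\zeta_0$ with $\zeta_0$ from \eqref{e:fail}. Lemma \ref{l:basic}(ii) and Theorem \ref{t:green} give $u\ge\varepsilon\Po\zeta_0-c\,\varepsilon^ph$. Hence $\limsup_{x\to z}u/h>0$ for small $\varepsilon$.
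\end{proof}

\begin{rem}
With $t=\delta_D^2$, \eqref{e:int} is the integrability condition imposed in $C^{1,1}$ domains in \cite{AD,Bio} for absorption. For $\phi(\lambda)=\lambda^s$ and $\Lambda(t)=t^p$ it means $p<1/(1-s)$. For signed nonlinearities the range obtained in \cite{Bio} was $p<s/(1-s)$.
\end{rem}

\subsection{A necessary and sufficient condition}
We now fix the domain and consider
\begin{equation}\label{e:abs}
\Lo u=-g(u)\ \text{ in }D,\qquad u/h=\zeta\ \text{ on }\partial D,
\end{equation}
under the following assumption.

\medskip\noindent\textbf{(G)} $g:\R\to[0,\infty)$ is continuous and vanishes on $(-\infty,0]$, the quotient $g(t)/t$ is non-decreasing on $(0,\infty)$, and $g(2t)\le Cg(t)$ for $t\ge1$.

\medskip
Constants may now depend on $g$. Put $q(t)=1+g(t)/t$ and $q(0)=q(0+)$. Then $q$ is continuous and non-decreasing, and for some $N\ge1$,
\begin{equation}\label{e:q}
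q(\lambda t)\lesssim\lambda^Nq(t),\qquad\lambda\ge1,\ t\ge0 .
\end{equation}
Define
\[\WW_g(z)=\int_0^1q(\beta(z,r))\,\Phi(r)\,\frac{dr}r .\]
Since $\int_0^1\Phi(r)dr/r<\infty$, this is finite exactly when the integral in \eqref{e:introN} is.

\begin{thm}\label{t:test}
Assume (G) and let $0\le\zeta\in L^1(\omega)$. Problem \eqref{e:abs} has a weak solution if and only if $\WW_g<\infty$ $\omega$-a.e. on $\{\zeta>0\}$. The solution is unique, non-negative, and has a continuous version.
\end{thm}

We prepare each direction with a lemma.

\begin{lem}\label{l:wolff}
If $0\le\zeta\le n$, then $\int_Dg(\Po\zeta)\,d\eta\le C_n\big(1+\int\zeta\,\WW_g\,d\omega\big)$.
\end{lem}
\begin{proof}
Constants in this proof depend on $n$. Let $v_{-1}(x)=\ex_x[\zeta(W_\tau)\uu(\tau);\varrho>1]$ and
\[
v_j(x)=\ex_x[\zeta(W_\tau)\uu(\tau);\,2^{-j-1}<\varrho\le2^{-j}],\qquad j\ge0 .
\]
Put $V_j=\sum_{i=-1}^jv_i$ and $\Sigma_j=1+\sum_{i=0}^jb_i$. Then $V_j\uparrow\Po\zeta$, and $V_j\lesssim\Sigma_j$ by Lemma \ref{l:hit}(iii). Since $g(t)\le tq(t)\lesssim\int_0^tq$,
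\[g(\Po\zeta)\lesssim\sum_{j\ge-1}v_j\,q(V_j)\lesssim1+\sum_{j\ge0}v_j\,q(\Sigma_j).\]
On $\{\varrho\le2^{-j}\}$ we have $\tau\le4^{-j}$ and $|W_\tau-x|\le2^{-j}$. By \eqref{e:mono} the latter gives $\Sigma_j(x)\lesssim\Sigma_j(W_\tau)$. Therefore \eqref{e:I1} and \eqref{e:scal} yield
\[
\int_Dv_j\,q(\Sigma_j)\,d\eta\lesssim\int_D\ex_x\big[(\zeta q(\Sigma_j))(W_\tau)\,\uu(\tau);\tau\le4^{-j}\big]\eta(dx)\lesssim\Phi(2^{-j})\int\zeta\,q(\Sigma_j)\,d\omega .
\]
Let $\epsilon=\delta_1/N$. Then $\Sigma_j\lesssim\max_{0\le i\le j}2^{\epsilon(j-i)}(1+b_i)$, so $q(\Sigma_j)\lesssim\sum_{i=0}^j2^{\delta_1(j-i)}q(b_i)$ by \eqref{e:q}. Since $\Phi(2^{-j})\lesssim2^{-2\delta_1(j-i)}\Phi(2^{-i})$, we conclude that
\[\sum_{j\ge0}\Phi(2^{-j})q(\Sigma_j)\lesssim\sum_{i\ge0}\Phi(2^{-i})q(b_i)\lesssim\WW_g.\qedhere\]
\end{proof}

The next inequality is local, although the equation is not. It says that the boundary mass in a ball must show up nearby, either in $u$ or in the absorption.

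\begin{lem}\label{l:local}
Let $u\ge0$ be a weak solution of \eqref{e:abs} with $\zeta\ge0$, and let $\varepsilon>0$. Then the measure $\nu=\1_{\{\zeta<\varepsilon\}}\omega+\varepsilon^{-1}g(u)\eta$ is finite. There is $C_1=C_1(d,\phi)$ such that for $z\in\partial D$ and $4r<1\wedge\delta_D(x_0)$,
\begin{equation}\label{e:local}
\omega(B(z,r))\le\frac{C_1}{\varepsilon\,\Phi(r)}\int_{B(z,4r)}u\,d\eta+C_1\,\nu(B(z,5r)).
\end{equation}
\end{lem}
\begin{proof}
Let $w=\Gs u\ge0$. Applying $\Gs$ to the equation gives $w+G_Dg(u)=H_D\zeta$ everywhere in $D$. At $x_0$ this shows that $g(u)\in L^1(\eta)$. For a stopping time $S$, the strong Markov property gives
\[
w(y)-\ex_y[w(W_S);S<\tau]=\ex_y[\zeta(W_\tau);\tau\le S]-\ex_y\int_0^{S\wedge\tau}g(u(W_t))\,dt .
\]
On the other hand, since $\vv$ is non-increasing and $u\ge0$,
\[
\ex_y[w(W_S);S<\tau]=\ex_y\int_{S\wedge\tau}^\tau\vv(t-S)u(W_t)\,dt\ge\ex_y\int_{S\wedge\tau}^\tau\vv(t)u(W_t)\,dt .
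\]
Together these give
\begin{equation}\label{e:stop}
\ex_y[\zeta(W_\tau);\tau\le S]\le\ex_y\int_0^{S\wedge\tau}\big(\vv(t)u(W_t)+g(u(W_t))\big)\,dt .
\end{equation}

Take $S=4r^2\wedge\tau_{B(z,4r)}$ and put $J=\int_{B(z,2r)}\p_y(\tau\le S)\,\eta(dy)$. Lemma \ref{l:hit}(i) at radius $2r$, \eqref{e:mono} and Lemma \ref{l:hit}(ii) show that
\[J\gtrsim\gamma(z,r)\,\eta(B(z,2r))\gtrsim r^2\omega(B(z,r)).\]
For an upper bound, insert $1\le\1_{\{\zeta<\varepsilon\}}+\zeta/\varepsilon$ at the exit point. Estimate the first term by \eqref{e:I1}, and the second by \eqref{e:stop} and \eqref{e:I2}. This gives
\[
J\le4r^2\nu(B(z,5r))+\frac1\varepsilon\int_0^{4r^2}\vv(t)\,dt\int_{B(z,4r)}u\,d\eta .
\]
By \eqref{e:sonine}, $\int_0^{4r^2}\vv\lesssim r^2/\Phi(r)$, and \eqref{e:local} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:test}}]
Uniqueness and the bounds $0\le u\le\Po\zeta$ come from Lemma \ref{l:basic}. Then $g(u)$ is locally bounded, and it lies in $L^1(\eta)$ by Lemma \ref{l:local}. Lemma \ref{l:reg} provides the continuous version.

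\smallskip\noindent\textit{Step 1: sufficiency.}
The functions $\zeta_n=(\zeta\wedge n)\1_{\{\WW_g\le n\}}$ increase to $\zeta$ $\omega$-a.e. By Lemma \ref{l:wolff}, $g(\Po\zeta_n)\in L^1(\eta)$. Apply Lemma \ref{l:basic}(i),(ii) to the nonlinearity $-g(t\wedge\Po\zeta_n(x))$. We obtain $u_n$ with $0\le u_n\le\Po\zeta_n$ and $u_n+\G g(u_n)=\Po\zeta_n$. The sequence increases by Lemma \ref{l:basic}(iii), and its limit solves \eqref{e:abs} by monotone convergence.

\smallskip
For the necessity, let $u$ be a solution. Put $r_k=100^{-k}$ and
\[\alpha_k(z)=q(\beta(z,r_k))\,\Phi(r_k).\]
Each $\alpha_k$ is bounded, and $\WW_g\lesssim\sum_{k\ge0}\alpha_k$ by \eqref{e:mono} and \eqref{e:q}.

\smallskip\noindent\textit{Step 2: reduction to doubling balls.}
For a set $E\subset\partial D$ and a number $A>1$ define
\[
E_k=\{z\in\partial D:\dist(z,E)<r_k\},\qquad Z_k=\{z\in E_k:\omega(B(z,50r_k))\le A\,\omega(B(z,r_k))\}.
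\]
We claim that $A$ can be chosen, independently of $E$, so that
\begin{equation}\label{e:reduce}
\int_{E_k\setminus Z_k}\alpha_k\,d\omega\le\frac12\int_{E_{k-1}}\alpha_{k-1}\,d\omega,\qquad k\ge1 .
\end{equation}
If $z\in E_k$ and $y\in\partial D\cap B(z,50r_k)$, then $y\in E_{k-1}$ and $B(z,r_k)\subset B(y,r_{k-1})$. Hence $\alpha_k(z)\lesssim\alpha_{k-1}(y)$. Average over $y$ with respect to $\omega$. For $z\in E_k\setminus Z_k$ this gives
\[
\alpha_k(z)\lesssim\frac1{A\,\omega(B(z,r_k))}\int_{E_{k-1}\cap B(z,50r_k)}\alpha_{k-1}\,d\omega .
\]
Covering $B(y,50r_k)$ by boundedly many balls of radius $r_k/2$, we see that
\[\int_{B(y,50r_k)}\frac{\omega(dz)}{\omega(B(z,r_k))}\lesssim1 .\]
Fubini's theorem now gives \eqref{e:reduce} for large $A$. We fix such an $A$. Summing \eqref{e:reduce} over $k$ shows that
\begin{equation}\label{e:goal}
\sum_k\int_{Z_k}\alpha_k\,d\omega<\infty
\end{equation}
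implies $\sum_k\int_{E_k}\alpha_k\,d\omega<\infty$, and hence $\WW_g<\infty$ $\omega$-a.e. on $E$.

\smallskip\noindent\textit{Step 3: a lower bound on doubling balls.}
Fix $\varepsilon>0$ and let $\nu$ and $C_1$ be as in Lemma \ref{l:local}. The measure $g(u)\eta$ is singular with respect to $\omega$. By the Besicovitch differentiation theorem, $\nu(B(z,r))/\omega(B(z,r))\to0$ as $r\to0$ for $\omega$-a.e. $z\in\{\zeta\ge\varepsilon\}$. So, up to an $\omega$-null set, $\{\zeta\ge\varepsilon\}$ is covered by the sets
\[
E=\Big\{z\in\partial D:\ \nu(B(z,r))\le\frac{\omega(B(z,r))}{2AC_1}\ \text{ for all }r<1/n\Big\},\qquad n=1,2,\dots
\]
Since $\varepsilon$ is arbitrary, it suffices to prove \eqref{e:goal} for one such $E$. Constants may now depend on $\varepsilon$.

Choose $k_0$ with $6r_{k_0}<n^{-1}\wedge\delta_D(x_0)$. Let $k\ge k_0$, $r=r_k$ and $z\in Z_k$. Pick $y\in E$ with $|y-z|<r$. Then
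\[C_1\nu(B(z,5r))\le C_1\nu(B(y,6r))\le\frac{\omega(B(z,7r))}{2A}\le\frac12\,\omega(B(z,r)).\]
So the last term in \eqref{e:local} can be absorbed, and
\[\Phi(r)\,\omega(B(z,r))\lesssim\int_{B(z,4r)}u\,d\eta.\]
On the other hand, \eqref{e:mono} and Lemma \ref{l:hit}(i) at radius $4r$ give
\[\beta(z,r)\,\eta(B(z,4r))\lesssim\Phi(r)\,\omega(B(z,8r))\lesssim\Phi(r)\,\omega(B(z,r)).\]
Thus for a small $c\in(0,1)$, independent of $z$ and $k$, the set $\{u\le c\beta(z,r)\}$ carries at most half of the integral of $u$ above. We obtain
\begin{equation}\label{e:level}
\Phi(r_k)\,\omega(B(z,r_k))\lesssim\int_{B(z,4r_k)\cap\{u>c\beta(z,r_k)\}}u\,d\eta,\qquad z\in Z_k,\ k\ge k_0 .
\end{equation}

\smallskip\noindent\textit{Step 4: summation.}
For $\ell>0$ let $Z_k(\ell)=\{z\in Z_k:\beta(z,r_k)>\ell\}$. Successively for $k=k_0,k_0+1,\dots$, select a maximal family of balls $B(z,4r_k)$, $z\in Z_k(\ell)$, that are disjoint from each other and from those selected earlier. Denote the selected balls by $B(z_i,4R_i)$. By maximality, each $z\in Z_k(\ell)$ lies in some $B(z_i,8R_i)$ with $R_i\ge r_k$. Using \eqref{e:scal}, the doubling property at $z_i$ and \eqref{e:level}, we get
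\begin{align*}
\sum_{k\ge k_0}\Phi(r_k)\,\omega(Z_k(\ell))&\le\sum_i\omega(B(z_i,8R_i))\sum_{r_k\le R_i}\Phi(r_k)\\
&\lesssim\sum_i\Phi(R_i)\,\omega(B(z_i,R_i))\lesssim\int_{\{u>c\ell\}}u\,d\eta .
\end{align*}
Integrate over $\ell>1/c$ with respect to the Stieltjes measure $dq(\ell)$. Since $q(u/c)-q(1/c)\le c\,g(u/c)/u$, we arrive at
\[
\sum_{k\ge k_0}\Phi(r_k)\int_{Z_k}\big(q(\beta(z,r_k))-q(1/c)\big)^+\omega(dz)\lesssim\int_{\{u>1\}}g(u/c)\,d\eta\lesssim\int_Dg(u)\,d\eta<\infty .
\]
As $\sum_k\Phi(r_k)<\infty$, this proves \eqref{e:goal}.
\end{proof}

If $D$ satisfies the capacity density condition, i.e. $\gamma(z,r)\ge c>0$ for $z\in\partial D$ and $r\le1$, the test reduces to $\int_0^1g(\uu(t))dt<\infty$. So \eqref{e:int} is sharp in all such domains, in particular in Lipschitz domains and in simply connected planar ones. In the model case the test gives the following picture for all domains.

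\begin{cor}\label{c:power}
Let $\phi(\lambda)=\lambda^s$ and $g(t)=(t^+)^p$ with $p\ge1$. Let $0\le\zeta\in L^1(\omega)$ with $\int\zeta\,d\omega>0$.

(i) If $p<\frac1{1-s}$, then \eqref{e:abs} has a weak solution.

(ii) If $p>\frac1{1-s}$, or if $p=\frac1{1-s}$ and $s\le\frac12$, then it has none.

(iii) If $p=\frac1{1-s}$ and $s>\frac12$, then it has one if and only if
\begin{equation}\label{e:crit}
\int_0^1\gamma(z,r)^{\frac s{1-s}}\,\frac{dr}r<\infty\qquad\text{for $\omega$-a.e. }z\in\{\zeta>0\}.
\end{equation}
In every dimension $d\ge2$ there is a bounded domain in which \eqref{e:crit} holds for all $s>\frac12$ and all $\zeta$.
\end{cor}
\begin{proof}
Here $\uu(t)=t^{s-1}/\Gamma(s)$, so $\WW_g(z)<\infty$ if and only if
\[\int_0^1\gamma(z,r)^{p-1}\,r^{2-2p(1-s)}\,\frac{dr}r<\infty .\]
Since $\gamma$ is bounded, this gives (i) and the criterion in (iii). The domain is provided by Lemma \ref{l:example}.

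For (ii), suppose that the integral converges at $z$. If $p>1/(1-s)$, then by \eqref{e:mono} the density $\gamma(z,r)$ decays like a positive power of $r$. If $p=1/(1-s)$ and $s\le1/2$, then $p-1\le1$ and $\gamma\lesssim\gamma^{p-1}$. In both cases $\int_0^1\gamma(z,r)dr/r<\infty$, so $z$ is irregular for the Laplacian. Such points form an $\omega$-null set.
\end{proof}

\begin{rem}
The test is also necessary for the source problem $\Lo u=mg(u)$ with $m>0$ and $\zeta\ge0$. Indeed, a weak solution dominates $\Po\zeta$, so $\G g(\Po\zeta)<\infty$ a.e. Let $D_n$ be a relatively compact exhaustion of $D$. As in Step 1, there are $u_n\ge0$ with $u_n+\G(\1_{D_n}g(u_n))=\Po\zeta$. They decrease by Lemma \ref{l:dom}, and their limit solves \eqref{e:abs} by dominated convergence. Together with Theorem \ref{t:general}(b), this shows that $1/(1-s)$ is the critical exponent for $(-\Delta|_D)^su=mu^p$ with bounded data in every bounded domain.
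\end{rem}

\appendix
\section{Appendix}
\begin{lem}\label{l:example}
For every $d\ge2$ there is a bounded domain $D\subset\R^d$ such that $\gamma(z,r)=O(1/\log(1/r))$ as $r\to0$, for $\omega$-a.e. $z\in\partial D$.
\end{lem}
\begin{proof}
Let $\ell_n=\exp(-2(3/2)^n)$, so that $\ell_{n+1}=\ell_n^{3/2}\le\ell_n/e$. Let $\mathcal C\subset\R\times\{0\}\subset\R^2$ be the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $\ell_n$. Put $K=\mathcal C\times[0,1]^{d-2}$. Since $2^n\ell_n\to0$, the set $K$ has zero $(d-1)$-dimensional Hausdorff measure.

The natural measure on $\mathcal C$ has finite logarithmic energy, because $\sum_n2^{-n}\log(1/\ell_n)<\infty$. For $d\ge3$ its product with the Lebesgue measure on $[0,1]^{d-2}$ then has finite Newtonian energy. So $K$ is not polar.

Let $z\in K$ and $\ell_{n+1}<r\le\ell_n$. A disc of radius $r$ meets at most four intervals of generation $n$, and hence at most sixteen of generation $n+2$. The latter have length at most $r^{3/2}$. So $K\cap\overline B(z,r)$ is covered by sixteen tubes $\{|y'-a|\le r^{3/2}\}$, where $y'=(y_1,y_2)$. For each tube use the test function
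\[\chi(y)\,\min\Big\{1,\ \frac{2\log^+(r/|y'-a|)}{\log(1/r)}\Big\},\]
where $\chi$ is a standard cut-off between $\overline B(z,r)$ and $B(z,2r)$. Its Dirichlet integral is $\lesssim r^{d-2}/\log(1/r)$. By subadditivity,
\begin{equation}\label{e:K}
\capa\big(K\cap\overline B(z,r),B(z,2r)\big)\lesssim r^{d-2}/\log(1/r).
\end{equation}

Let $(Q_i)$ be a Whitney decomposition of the unit ball $B$ such that the closed triples $3Q_i$ lie in $B$. Place a similar copy $K_i$ of $K$ in the interior of each $Q_i$, always in the same relative position, and put $D=B\setminus\bigcup_iK_i$. The removed set is relatively closed and has zero $(d-1)$-dimensional measure, so $D$ is a domain.

By scaling, a Brownian motion started in $Q_i$ hits $K_i$ before leaving $3Q_i$ with probability at least some $c>0$ independent of $i$. To reach $\partial B$ within $D$ it would have to fail infinitely many such trials. Hence $\omega(\partial B)=0$ by the strong Markov property. Finally, for $z\in K_i$ and small $r$ we have $\overline B(z,r)\setminus D=K_i\cap\overline B(z,r)$, and \eqref{e:K} applies after rescaling.
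\end{proof}

\end{document}
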